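\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}

\begin{document}

\title{Non--standard Lagrangians for Li\'{e}nard--type equations with a cubic Jacobi multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudryashov and Sinelshchikov found a family of Li\'{e}nard--type equations with a Lagrangian whose Jacobi multiplier is quadratic in the velocity. We embed it in a four--parameter hypergeometric family, which consists of all equations whose multiplier is a product of powers of three linear factors. We then classify the polynomial Li\'{e}nard equations whose multiplier is a power of a cubic with distinct roots. There are four families, built from Klein's polyhedral forms, and four isolated equations. We prove that the icosahedral equations, and generic tetrahedral and octahedral ones, have no multiplier with fewer factors. They are Liouvillian integrable and lie in the resonant case left open by the known classification of polynomial Li\'{e}nard equations.
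\end{abstract}

\noindent
Keywords: Li\'{e}nard--type equations; Lagrangian; Jacobi last multiplier; Klein forms.

\section{Introduction}

The subject of this work is the equation
\begin{equation}
y_{zz}+f(y)y_{z}^{2}+g(y)y_{z}+h(y)=0,
\label{LT}
\end{equation}
where $f$, $g$, $h$ are analytic and $gh\not\equiv0$. It describes nonlinear oscillators with dissipation and traveling waves of reaction--diffusion equations. For $f=0$ it is the Li\'{e}nard equation.

An autonomous Lagrangian $L(y,v)$, $v=y_z$, is recovered by quadratures from the Jacobi last multiplier $M=L_{vv}$ \cite{Whittaker}. Multipliers always exist locally, so the problem is to determine when one of them has a closed form. A natural measure of complexity is the number of factors in
\begin{equation}
M=c(y)\prod_{i}\bigl(v-v_i(y)\bigr)^{\alpha_i},
\label{M}
\end{equation}
where the functions $v_i$ are distinct and the $\alpha_i$ are constants.

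The non--standard Lagrangians of \cite{Musielak,Nucci} for dissipative equations \eqref{LT} correspond to one factor. Kudryashov and Sinelshchikov \cite{KS} showed that for $f=0$ the correlation
\begin{equation}
h=g\left(\kappa\,\mathcal G^{-5/3}-\tfrac34\mathcal G\right),\qquad \mathcal G'=g,\quad \kappa\neq0,
\label{KS}
\end{equation}
gives a quartic Lagrangian, whose multiplier has two factors. They continued this study in \cite{SK}. Recently Demina and Nechitailo \cite{DN} found criteria for the existence of multipliers, not necessarily autonomous, that are powers of a quadratic in $v$. For polynomial $g$, $h$ and $f=0$, Demina \cite{Demina} classified the Liouvillian integrable equations, apart from a resonant subcase of $\deg h=2\deg g+1$. For these degrees a non--resonant equation has at most two invariant algebraic branches $v=v_i(y)$ \cite[Theorem 4.3]{Demina}. Equations of low degree were studied in \cite{DS1,DS2}.

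Here we treat three factors. Theorem 1 gives all the corresponding equations and contains \eqref{KS} as a special case. The principal results are Theorems 2--4. They construct polynomial equations with three--factor multipliers, classify these equations when the exponents are equal, and show that three factors are really needed. To our knowledge these theorems are new, although individual equations of low degree on our list are known or may occur in \cite{Demina,DS1,DS2}.

Several of our tools are classical. Products \eqref{M} go back to Euler and Abel. With any number of factors they were studied by Painlev\'{e} \cite{Painleve} as integrals and by Korkine \cite{Korkine} as multipliers, and Theorem 1 should be viewed as an explicit three--factor form of that theory. The hypergeometric solution of quadratic systems such as \eqref{sys} below, and the role of equation \eqref{E}, are due to Halphen and Chazy \cite{Halphen,Chazy}. In \cite{OF} integrable Abel equations arise as reductions of Chazy--type equations. Our use is different: a solution of the Chazy--type equation supplies the coefficients of \eqref{LT}.

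Section 2 contains the theorems and their proofs, Section 3 gives three examples, and Section 4 summarizes the results and what remains open.

\section{Main results}

We work over $\mathbb C$, and a prime denotes $d/dy$. As in \cite{KS}, the substitutions
\[
g\to e^{\int f dy}g,\qquad h\to e^{2\int f dy}h,\qquad v\to e^{\int f dy}y_z
\]
carry Lagrangians and first integrals from the case $f=0$ to the general case. Hence it is enough to study
\begin{equation}
y_{zz}+g(y)y_z+h(y)=0 .
\label{L}
\end{equation}
The nonlocal transformations of \cite{KS} that preserve this form act by
\begin{equation}
g\to\lambda\, g(q)\,q',\qquad h\to\lambda^2h(q)\,q',\qquad M\to M(q,v/\lambda),
\label{eqv}
\end{equation}
where $\lambda\ne0$ is a constant and $q(y)$ is a non--constant local analytic function. We call equations related by \eqref{eqv} \emph{equivalent}. All equations \eqref{KS} form a single equivalence class.

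A multiplier of \eqref{L} is a non--zero solution of
\begin{equation}
vM_y=\bigl((gv+h)M\bigr)_v .
\label{JLM}
\end{equation}
It gives the Lagrangian and the first integral
\begin{equation}
L=\int_0^v(v-s)M(y,s)\,ds-\int hM(y,0)\,dy,\qquad I=vL_v-L .
\label{Lag}
\end{equation}
Indeed, \eqref{JLM} yields $vL_{vy}-L_y=(gv+h)M$. Conversely, $I_v/v$ is a multiplier for any non--constant first integral $I$. Thus each multiplier below provides an explicit Lagrangian.

\medskip
\textbf{Proposition 1} (classical). Let all $\alpha_i\neq0$. Function \eqref{M} is a multiplier of \eqref{L} if and only if $c$ is constant and
\begin{equation}
v_iv_i'+gv_i+h=0\ \ \text{for all } i,\qquad g=h\sum_i\frac{\alpha_i}{v_i}.
\label{cond}
\end{equation}

\textbf{Proof.} Dividing \eqref{JLM} by $M$ we get
\[
v\frac{c'}{c}-\sum_i\alpha_i\frac{vv_i'+gv+h}{v-v_i}=g .
\]
The term linear in $v$ and the residues give $c'=0$ and the first conditions. Each fraction then equals $-h/v_i$, which gives the last condition. $\square$

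\medskip
\textbf{Theorem 1.} Let $\alpha_1,\alpha_2,\alpha_3\in\mathbb C$ and $\sigma=2+\alpha_1+\alpha_2+\alpha_3$. Equation \eqref{L} has a multiplier \eqref{M} with these exponents if and only if
\begin{equation}
\begin{gathered}
h=\frac{v_1v_2v_3\,t'}{t(1-t)W},\qquad g=-v_1'-\frac{h}{v_1},\\
v_1=t(1-t)W_t,\qquad v_2=v_1+(1-t)W,\qquad v_3=v_1-tW,
\end{gathered}
\label{par}
\end{equation}
where $t(y)$ is non--constant and $\Lambda=\ln W(t)$ satisfies
\begin{equation}
t(1-t)\left(\Lambda_{tt}+\sigma\Lambda_t^2\right)+\left[2+\alpha_1+\alpha_3-(\sigma+2+\alpha_1)t\right]\Lambda_t=1+\alpha_1 .
\label{ric}
\end{equation}
For $\sigma\neq0$ this means that $W^\sigma$ solves the hypergeometric equation with parameters $(1+\alpha_1,\sigma;2+\alpha_1+\alpha_3)$. For $\sigma=0$ equation \eqref{ric} is linear.

\textbf{Proof.} If some $\alpha_i=0$, we take for $v_i$ any further solution of $vv'+gv+h=0$, so that \eqref{cond} holds in all cases. From \eqref{cond},
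\begin{equation}
(v_i-v_k)'=h\,\frac{v_i-v_k}{v_iv_k}.
\label{dif}
\end{equation}
Put $W=v_2-v_3$ and $t=(v_1-v_3)/W$. Then \eqref{dif} is equivalent to
\[
\frac{W'}{W}=\frac{h}{v_2v_3},\qquad t'=\frac{h\,t(1-t)W}{v_1v_2v_3}.
\]
Hence $t$ is non--constant and \eqref{par} follows. Conversely, \eqref{par} implies \eqref{dif} and the equation for $v_1$, and therefore the equations for $v_2$ and $v_3$.

The last condition in \eqref{cond} now reads
\[
-t(1-t)W\frac{dv_1}{dt}=(1+\alpha_1)v_2v_3+\alpha_2v_1v_3+\alpha_3v_1v_2 .
\]
Substituting $v_1=t(1-t)\Lambda_tW$ and dividing by $t(1-t)W^2$ we obtain \eqref{ric}. $\square$

\medskip
Apart from transformations \eqref{eqv}, family \eqref{par} involves four parameters: the three exponents and the choice of the solution $\Lambda_t$.

\medskip
\textbf{Corollary 1.} For non--negative integers $\alpha_i$, the Lagrangian \eqref{Lag} of family \eqref{par} is a polynomial in $v$ of degree $\sigma$. Every equation \eqref{L} with a polynomial Lagrangian of degree at most five is obtained in this way. The exponents $(0,1,1)$ give exactly family \eqref{KS}.

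\textbf{Proof.} The first two statements follow from $M=L_{vv}$. For the last one put $v_{2,3}=C\pm s$. Then \eqref{cond} is equivalent to
\[
h=\frac{g(C^2-s^2)}{2C},\qquad C'=-\frac32g,\qquad \frac{s'}{s}=-\frac{C'}{3C}.
\]
Thus $C=-\frac32\mathcal G$ and $s=\mathrm{const}\cdot\mathcal G^{-1/3}$, which is \eqref{KS}. $\square$

\medskip
The functions \eqref{par} are transcendental in general, and we now ask when they can be polynomials. For equal exponents it is convenient to write
\begin{equation}
M=P^\alpha,\qquad P=w^3+A(y)w+B(y),\qquad w=v-C(y),\qquad \alpha\neq0.
\label{P}
\end{equation}
We put $\Delta=4A^3+27B^2$, $\sigma=3\alpha+2$ and $\gamma=-g/(3\alpha)$. Equation \eqref{JLM} becomes
\[
(w+C)(A'w+B')-\left[(g+C')(w+C)+h\right](3w^2+A)=-3\gamma P .
\]
Comparing powers of $w$, we see that \eqref{P} is a multiplier if and only if
\begin{equation}
\begin{gathered}
C'=(\sigma-1)\gamma,\qquad A'=3(\gamma C+h),\\
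B'+CA'+2\gamma A=0,\qquad CB'-\tfrac13AA'+3\gamma B=0 .
\end{gathered}
\label{ABC}
\end{equation}

\textbf{Theorem 2.} Let $n\notin\{0,1,\frac32,2\}$ and let $K(y)$ satisfy
\begin{equation}
E:=n(n-1)KK''''-4(n-1)(n-3)K'K'''+3(n-2)(n-3)K''^2=0 .
\label{E}
\end{equation}
Put $H=nKK''-(n-1)K'^2$ and $T=nKH'-2(n-2)K'H$. Then the equation
\begin{equation}
y_{zz}+(2n-3)K''(y)\,y_z+n(n-1)K(y)K'''(y)=0
\label{Klein}
\end{equation}
has the multiplier \eqref{P} with
\begin{equation}
\alpha=-\frac{2n-3}{3(n-2)},\quad C=-(n-1)K',\quad A=3(n-1)H,\quad B=\frac{(n-1)^2}{n-2}\,T .
\label{KABC}
\end{equation}

\textbf{Proof.} We have $\gamma=(n-2)K''$ and $H'=nKK'''-(n-2)K'K''$, which gives the first two equations of \eqref{ABC}. Differentiating
\[
T=n^2K^2K'''-3n(n-2)KK'K''+2(n-1)(n-2)K'^3
\]
we obtain the identity
\[
(n-1)T'-3(n-1)(n-2)K'H'+6(n-2)^2K''H=nKE .
\]
For $E=0$ this is the third equation. We use it to eliminate $B'$ from the left--hand side of the fourth equation, which becomes
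\[
3(n-1)^2\left\{K''\left[T+2(n-2)K'H\right]-\left[H+(n-1)K'^2\right]H'\right\}.
\]
Both products in the braces equal $nKK''H'$. $\square$

\medskip
Let us recall some facts from invariant theory \cite{KleinBook,Olver}. If $K$ is regarded as a binary form of degree $n$, then $H$, $T$ and $E$ are, up to constant factors, its Hessian, the Jacobian of $K$ and $H$, and its fourth transvectant. They are covariant under
\begin{equation}
K(y)\to(cy+d)^nK\!\left(\frac{ay+b}{cy+d}\right),\qquad ad-bc\ne0 .
\label{GL}
\end{equation}
Equation \eqref{E} holds for the following forms:
\[
\begin{array}{c|cccc}
n&3&4&6&12\\ \hline
K&y^3-1&y(y^3-1)&y(y^4-1)&y(y^{10}+11y^5-1)\\
\alpha&-1&-5/6&-3/4&-7/10
\end{array}
\]
The last three are the tetrahedral, octahedral and icosahedral forms. We call the images of these four polynomials under \eqref{GL} the \emph{Klein polynomials of order $n$}. For them the binary forms $K$, $H$, $T$ have simple roots and are pairwise coprime. In particular $H$ is not a square, so $\Delta\not\equiv0$.

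\medskip
\textbf{Theorem 3.} Let $g$ and $h$ be non--zero polynomials. Equation \eqref{L} has a multiplier that is a power of a cubic in $v$ with distinct roots if and only if it is equivalent either to \eqref{Klein} with a Klein polynomial of order $3$, $4$, $6$ or $12$, or to one of the following four equations:
{\small
\[
\begin{array}{c|c|c|c|c|c}
\alpha&g&h&C&A&B\\ \hline
-4/3&4&3y&-3y&1&-2y\\
-5/3&5y&2y^3+1&-2y^2&3y&1\\
-1/6&2y&2-40y^3&y^2&6y-27y^4&54y^6-18y^3+1\\
-7/6&7y(y^3+2)&2(y^3+2)^2(y^3+3)&-y^5-5y^2&9y(y^3+8)&-18(y^6+4y^3-8)
\end{array}
\]}

\textbf{Proof.} Sufficiency follows from Theorem 2 and from substituting the rows of the table into \eqref{ABC}. We prove necessity in five steps.

\emph{Step 1. Reduction to a linear equation.} By Proposition 1 the multiplier has the form \eqref{P}. The first three equations of \eqref{ABC} show successively that $C$, $A$, $B$ are polynomials. The last two are linear in $(A',B',\gamma)$ and have rank two when $\Delta\neq0$. Hence
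\[
(A',B',\gamma)=\omega\,(6AC-9B,\ 2A^2+9BC,\ -A-3C^2)
\]
with a rational function $\omega\not\equiv0$. In the variable $\tau$ defined by $d\tau=\omega\,dy$ we get
\begin{equation}
\dot A=6AC-9B,\qquad \dot B=2A^2+9BC,\qquad \dot C=(1-\sigma)(A+3C^2),
\label{sys}
\end{equation}
together with $g\,dy=3\alpha(A+3C^2)\,d\tau$ and $h\,dy=3(C^3+AC-B)\,d\tau$. So a trajectory of \eqref{sys} determines the equation up to equivalence. The scaling $(A,B,C)\to(\lambda^2A,\lambda^3B,\lambda C)$ preserves the equivalence class.

If one of $A$, $B$ vanishes identically, then by \eqref{sys} so does the other, which is excluded. Put $j=4A^3/\Delta$. Then $\dot\Delta=18C\Delta$ and $dj/d\tau=-27jB/A$. Thus $j$ is non--constant, and
\[
\rho:=j\,\frac{d\ln\Delta}{dj}=-\frac{2AC}{3B}.
\]
The pair $(j,\rho)$ determines $(A,B,C)$ up to scaling. From \eqref{sys} and $4A^3/(27B^2)=j/(1-j)$ we find
\begin{equation}
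j\rho_j=-\frac{\sigma}{6}\rho^2+\frac\rho3+\frac{j}{1-j}\left(\frac\rho2+\frac{1-\sigma}{6}\right).
\label{rho}
\end{equation}

Suppose that $\sigma=0$. Then \eqref{rho} gives
\[
\frac{d\ln\Delta}{dj}=\frac16\, j^{-2/3}(1-j)^{-1/2}\int j^{-1/3}(1-j)^{-1/2}dj .
\]
This is integrable at every finite $j$ and equals $-1/j+O(j^{-7/6})$ at infinity. Hence $A^3=j\Delta/4$ and $B^2=(1-j)\Delta/27$ stay bounded as $y\to\infty$. They are therefore constant, a contradiction.

So $\sigma\neq0$, and by \eqref{rho} the function $U=\Delta^{\sigma/6}$ solves
\begin{equation}
j(1-j)U_{jj}+\left(\frac23-\frac76j\right)U_j-e_1e_2U=0,\qquad e_1=\frac\sigma6,\quad e_2=\frac{1-\sigma}6 .
\label{hyp}
\end{equation}
The exponents of \eqref{hyp} are $0,\frac13$ at $j=0$, then $0,\frac12$ at $j=1$, and $e_1,e_2$ at infinity. The line spanned by $U$ in the solution space determines the equivalence class.

\emph{Step 2. Counting poles.} The function $\rho(j)$ is algebraic. Let $Z$ be its compact Riemann surface and $D$ the number of its branches. The branches correspond to the elements of the orbit $\mathcal O$ of the line $\mathbb CU$ under the projective monodromy group $\Gamma$ of \eqref{hyp}.

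The form $dU/U$ is meromorphic on $Z$. Over finite $j$ its poles are the zeros of $U$, where $U\sim(j-j_0)^e$. Here $e=\frac13$ for $j_0=0$, $e=\frac12$ for $j_0=1$, and $e=1$ otherwise. These points are unramified, so the residue is $e$. Let $N\geq0$ be the sum of these residues. At infinity each branch behaves as $j^{-e_1}$ or $j^{-e_2}$. The residue theorem gives
\begin{equation}
N+\sum_{\text{branches}}(\text{exponent at infinity})=0 .
\label{res}
\end{equation}

Assume that $\sigma$ is real and $\sigma\notin[0,1]$. At a zero of $U$ over a finite $j_0$ we have
\[
C^6=\mathrm{const}\cdot\rho^6(1-j)^3j^{-2}\Delta\sim(j-j_0)^{6e(1/\sigma-1)}\to\infty .
\]
At a point over $j=\infty$ with the exponent $e_2$ we have $A^3\sim j^{2-1/\sigma}\to\infty$. But the $y$--sphere maps onto $Z$, and $A$, $C$ have poles only at $y=\infty$. Therefore:

\smallskip
$(*)$ \emph{For real $\sigma\notin[0,1]$, the zeros of $U$ over finite $j$ and the points over $j=\infty$ with the exponent $e_2$ number at most one in total.}
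\smallskip

\emph{Step 3. The case $D=1$.} By \eqref{res}, either the exponent at infinity is $e_2$ and $\sigma=1+6N$, or it is $e_1$ and $\sigma=-6N$.

In the first case $(*)$ forces $N=0$, so $\Delta$ is a non--zero constant. This is impossible, because an elliptic curve has no polynomial parametrization.

In the second case $N>0$, so $U$ has exactly one zero and $U=\mathrm{const}\cdot(j-j_0)^N$. Then $(j-j_0)\Delta=4(1-j_0)A^3-27j_0B^2$ is a non--zero constant. This is again an elliptic curve unless $j_0=0$ or $j_0=1$. These two values give $\alpha=-4/3$ and $\alpha=-5/3$, each with a unique line $\mathbb CU$.

\emph{Step 4. The case $D\ge2$.} The group $\Gamma$ is generated by elements of orders $3$ and $2$. If $D\ge3$, it acts faithfully on $\mathcal O$ and is finite. If $D=2$, the first generator fixes both elements of $\mathcal O$ and the second interchanges them, so $\Gamma\cong S_3$.

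The group is not cyclic. Otherwise there would be two invariant lines, with the exponents $e_1$ and $e_2$ at infinity, and \eqref{res} would give both $\sigma\le0$ and $\sigma\ge1$. Hence $\Gamma$ is $S_3$, $A_4$, $S_4$ or $A_5$. The monodromy at infinity has order $p=2,3,4,5$ respectively. The orbit of each of its two fixed lines has $n=12/(6-p)=3,4,6,12$ elements. Every orbit has at least $2,4,6,12$ elements respectively.

Put $\nu=e_2-e_1=-\alpha-\frac12$. Then $|\nu|=k/p$ with $k$ coprime to $p$. Since $|\nu|>\frac16$ and $\sigma=\frac12-3\nu$, statement $(*)$ applies. Exactly one line in the solution space has the larger exponent $\frac1{12}+\frac{|\nu|}2$ at infinity. Put $\delta=1$ if this line belongs to $\mathcal O$, and $\delta=0$ otherwise. Then \eqref{res} becomes
\begin{equation}
N=D\left(\frac{|\nu|}{2}-\frac1{12}\right)-\delta|\nu| .
\label{count}
\end{equation}
If $N=0$, this forces $\delta=1$, $D=n$ and $|\nu|=1/p$.

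Let $\nu<0$. Then $e_2$ is the smaller exponent and it occurs on some branch. By $(*)$ we have $N=0$, and the $n-1$ branches with the exponent $e_2$ form a single cycle at infinity. Hence $n-1\le p$, so $p=2$ or $p=3$. The first value gives $\alpha=0$, which is excluded. The second gives $\alpha=-1/6$, and $\delta=1$ determines the orbit.

Let $\nu>0$. If $\delta=1$, then $(*)$ gives $N=0$ and $\nu=1/p$. If $\delta=0$, then $(*)$ gives $N\le1$, that is,
\[
D(6k-p)\le12p .
\]
For $k>1$ and $p=2,3,4,5$ the left--hand side is at least $32,36,84,84$, while the right--hand side is $24,36,48,60$. Thus either $\nu=1/p$, or $\nu=2/3$ and $D=4$. In the latter case $\alpha=-7/6$. The group $A_4$ has two orbits of size four, and the condition $\delta=0$ selects one of them.

So for each of $\alpha=-4/3,-5/3,-1/6,-7/6$ there is at most one equivalence class, and it must be the one in the table.

\emph{Step 5. The case $\nu=1/p$.} Now $\alpha=-\frac12-\frac1p$, which is the value \eqref{KABC} for $n=12/(6-p)$. Take a generic point $(A_0,B_0,C_0)$ of the trajectory and a Klein polynomial $K$ of order $n$. The function $j(y)$ built from \eqref{KABC} is rational and non--constant. After a shift of $y$ we may therefore assume that $K(0)\ne0$ and that $j(0)$ is the value of $j$ at the chosen point.

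Multiplying $K$ by a constant scales $(A,B,C)$, so we can achieve $A(0)=A_0$ and $B(0)=B_0$. The substitution $K\to(1+\beta y)^nK(y/(1+\beta y))$ preserves $H(0)$ and $T(0)$ and adds $n\beta K(0)$ to $K'(0)$. So we can also achieve $C(0)=C_0$. The two invariant curves of \eqref{sys} now share a non--singular point, and hence they coincide. $\square$

\medskip
Unequal exponents give polynomial equations of arbitrarily high degree.

\medskip
\textbf{Proposition 2.} Let $m\ge3$ be an integer and $S=ay^m-b(y+1)^m$, where $ab(a-b)\ne0$. The equation
\begin{equation}
y_{zz}+\left[S+(2y+1)S'\right]y_z+y(y+1)SS'=0
\label{S}
\end{equation}
has $\deg g=m$, $\deg h=2m+1$ and the multiplier
\begin{equation}
M=(v+yS)^{-1}\bigl(v+(y+1)S\bigr)^{-1}\Bigl(v+\frac{y(y+1)}{m}S'\Bigr)^{-1/m}.
\label{SM}
\end{equation}

\textbf{Proof.} The functions $v_1=-yS$ and $v_2=-(y+1)S$ solve $vv'+gv+h=0$ for any $S$. For $v_3=-y(y+1)S'/m$ this equation reduces to
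\[
y(y+1)S''-(m-1)(2y+1)S'+m(m-1)S=0,
\]
which holds for $y^m$ and $(y+1)^m$. The three functions are distinct, since $v_1-v_3=ay^m$ and $v_2-v_3=b(y+1)^m$. Finally, $h\sum\alpha_i/v_i=(y+1)S'+yS'+S=g$, and Proposition 1 applies. $\square$

\medskip
An equation can have several multipliers of the form \eqref{M}, so the families above might be known ones in disguise. The next theorem excludes this.

\medskip
\textbf{Theorem 4.} Consider any of the following equations:

(a) equation \eqref{Klein} with a Klein polynomial of order $12$;

(b) equation \eqref{Klein} with a Klein polynomial of order $4$ or $6$, outside a countable set of equivalence classes;

(c) equation \eqref{S}.

\noindent
It has no rational first integral. Every multiplier whose logarithmic derivative in $v$ is rational in $v$ is a constant multiple of the multiplier given above. In particular, the equation is not equivalent to any equation having a multiplier \eqref{M} with at most two factors.

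\textbf{Proof.} First we reduce everything to the first statement. Let $\tilde M$ be another such multiplier with $\Phi=\tilde M/M$ non--constant. Then $\ln\Phi$ is a first integral, so $R=\Phi_v/(v\Phi)$ is a multiplier rational in $v$. Choose $\ell\in\mathbb N$ such that $M^\ell$ is rational. Since $M$ is not rational in $v$, the function $Q=(R/M)^\ell$ is a non--constant first integral rational in $v$.

Expand $Q=\sum_{i\ge0}Q_i(y)v^{r-i}$ at $v=\infty$. Then
\[
Q_i'=(r-i+1)gQ_{i-1}+(r-i+2)hQ_{i-2},\qquad Q_{-1}=Q_{-2}=0,
\]
so all $Q_i$ are polynomials. The coefficients of the numerator and denominator of $Q$ satisfy linear equations over $\mathbb C(y)$, and hence $Q\in\mathbb C(y,v)$. It remains to exclude rational first integrals.

In case (c), let $y_0$ be a root of $S$. The eigenvalues of the equilibrium $(y_0,0)$ are $-y_0S'(y_0)$ and $-(y_0+1)S'(y_0)$. Their ratio runs through all $m$th roots of $b/a$, so for some $y_0$ it is not real. By Poincar\'{e}'s linearization theorem there is no meromorphic first integral near that point.

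In cases (a) and (b), suppose that a rational first integral exists. By the L\"uroth--Gordan theorem all such integrals form a field $\mathbb C(Q)$. For $I$ from \eqref{Lag}, the function $(I_v/Q_v)^\ell$ belongs to this field; write it as $\chi(Q)$. For a fixed generic $y$, the map $v\mapsto Q(y,v)$ then pulls the flat cone metric $|\chi(Q)|^{1/\ell}|dQ|$ back to $|vP^\alpha dv|$.

We measure angles in units of $2\pi$. On the $v$--sphere the angle is $2$ at $v=0$, $1+\alpha$ at the roots of $P$, $-\sigma$ at infinity, and $1$ elsewhere. For $n=4,6,12$ the pair $(1+\alpha,-\sigma)$ equals
\[
\left(\tfrac16,\tfrac12\right),\qquad\left(\tfrac14,\tfrac14\right),\qquad\left(\tfrac3{10},\tfrac1{10}\right).
\]
The line $v=0$ is not invariant, so $Q(y,0)$ is non--constant. For generic $y$ it is therefore not a cone point of the $Q$--sphere. Hence each cone angle $\theta_i$ of the $Q$--sphere equals $1$, $1+\alpha$ or $-\sigma$ divided by a positive integer. In particular $0<\theta_i\le\frac12$. The Gauss--Bonnet formula gives $\sum(1-\theta_i)=2$. One of the angles is at most $\frac14$, so there are exactly three cone points and $\theta_1+\theta_2+\theta_3=1$.

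For $n=12$ the image of $v=\infty$ has an angle $\theta_3\le\frac1{10}$. Then $\theta_1,\theta_2\ge\frac25$. The only admissible value in this range is $\frac12$, which gives $\theta_3=0$. This contradiction proves (a).

For $n=4,6$ each $\theta_i$ is the reciprocal of an integer. So the $Q$--sphere is the quotient of $\mathbb C$ by a Euclidean triangle group, and $I$ sends the roots of $P$ to rotation centers of this group. After an affine normalization these centers lie in $\mathbb Q(e^{\pi i/6})$. Thus the ratio of the integrals of $vP^\alpha dv$ from one root to the other two lies in the countable set $\mathbb Q(e^{\pi i/6})\cup\{\infty\}$, whenever it is defined.

Let $y_0$ be a finite root of $T$, and scale so that $P=w^3-w$ at $y_0$. At $y_0$ the two integrals equal, up to roots of unity,
\[
\mu_1\pm C(y_0)\mu_0,\qquad \mu_k=\int_0^1w^k(w-w^3)^\alpha dw>0 .
\]
They do not both vanish. Their ratio is continuous near $y_0$ and takes countably many values at generic $y$, so it is constant. Hence $C(y_0)$ lies in a fixed countable set. The point $(-1,0,C(y_0))$ determines the trajectory of \eqref{sys}, and with it the equivalence class. This proves (b). $\square$

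\medskip
Case (b) contains a continuum of classes for each order. Indeed, $C(y_0)$ is arbitrary by the substitution in Step 5, and each non--exceptional class yields finitely many values of it.

Let us also compare these equations with \cite{Demina}. Equation \eqref{S}, and equation \eqref{Klein} with $\deg K=n$, have $\deg h=2d+1$, where $d=\deg g$. They have solutions $v\sim\mathrm{const}\cdot y^{d+1}$, with the leading terms of $-yS$ and $C$ respectively, along which $h/v^2\sim d/y$. By \eqref{dif}, perturbations of these solutions grow as $y^d$. So the Fuchs index at infinity is $1$, and the equations are resonant in the sense of \cite{Demina}. Their first integrals \eqref{Lag} are Liouvillian. Proposition 2 and Theorem 4 show that for every $\deg g\geq3$ the resonant case contains integrable equations that require three factors.

\section{Examples}

\textit{Example 1.} We start with a quintic analogue of the Lagrangians of \cite{KS}. For the equation
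\[
y_{zz}+\left(6y^{-3}-9y^2\right)y_z-162y^5-54+8y^{-5}=0
\]
conditions \eqref{ABC} hold with
\[
\alpha=1,\qquad C=4y^3+4y^{-2},\qquad A=-75(y^6+2y),\qquad B=250(y^9+3y^4).
\]
Up to a total derivative, \eqref{Lag} gives
\[
L=\frac{w^5}{20}-\frac{25}{2}(y^6+2y)w^3+125(y^9+3y^4)w^2+2500\,(y^{15}+5y^{10}+3y^5),
\]
where $w=y_z-4y^3-4y^{-2}$.

\medskip
\textit{Example 2.} For $4a^3+b^2\ne0$ the polynomial $K=(y^4+6ay^2+4by-3a^2)/12$ is tetrahedral. Equation \eqref{Klein} becomes the quintic Duffing--van der Pol oscillator
\[
y_{zz}+5(y^2+a)y_z+2y^5+12ay^3+8by^2-6a^2y=0 .
\]
Its multiplier is $M=(w^3+Aw+B)^{-5/6}$, where $w=y_z+y^3+3ay+b$ and
\begin{align*}
A&=3\left(ay^4+2by^3-6a^2y^2-2aby-3a^3-b^2\right),\\
B&=-by^6+12a^2y^5+15aby^4+10b^2y^3-15a^2by^2+6a(6a^3+b^2)y+b(9a^3+2b^2).
\end{align*}
For real $a$ and $b$, taking $|P|^{-5/6}$ in \eqref{Lag} gives a real Lagrangian and first integral away from the curve $P=0$.

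\medskip
\textit{Example 3.} The polynomial
\[
K=y(y+1)\left[y^{10}+11y^5(y+1)^5-(y+1)^{10}\right]
\]
is icosahedral of degree $12$. The equation
\[
y_{zz}+21K''y_z+132KK'''=0
\]
has $\deg g=10$ and $\deg h=21$. Its multiplier is
\[
M=\left[(y_z+11K')^3+33H\,(y_z+11K')+\tfrac{121}{10}T\right]^{-7/10},
\]
where $H=12KK''-11K'^2$ and $T=12KH'-20K'H$. By Theorem 4, this is its only multiplier of the form \eqref{M}, up to a constant factor.

\section{Conclusion}

We have described all Li\'{e}nard--type equations with a Lagrangian whose multiplier has at most three factors. The family of \cite{KS} is one equivalence class among them. For equal exponents we have classified the polynomial equations completely: there are four families attached to the Klein forms and four isolated equations. We have also proved that the icosahedral equations, generic tetrahedral and octahedral equations, and a series of equations of arbitrary degree have no multiplier with fewer factors. We have not classified the polynomial equations with unequal exponents or with more than three factors, so the resonant case of \cite{Demina} is not settled in full.

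\end{document}
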